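\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Res}{Res}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\baselineskip=14.5pt
\title{Lehn's conjecture via the nested Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a line bundle on a nonsingular projective surface $S$. Lehn conjectured a closed formula for the top Segre classes of the tautological bundles $H^{[n]}$, and the formula was proved by Marian--Oprea--Pandharipande and Voisin. We give a short direct proof. The two projections of the nested Hilbert scheme yield a quadratic functional equation, and Lehn's formula follows by differentiating this equation at one point. The argument takes place on the given surface. It uses no universality theorem, no $K3$ surfaces and no localization.
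\end{abstract}
\maketitle

\noindent{\bf Lehn's conjecture.} A general projection of a surface to $\mathbb P^4$ has finitely many double points, which are counted by a classical formula of Severi. More generally, a surface mapped to $\mathbb P^{3n-2}$ is expected to carry finitely many linearly dependent $n$-tuples of points. Their expected number is an integral over the Hilbert scheme of $n$ points.

Let $S$ be a nonsingular complex projective surface with a line bundle $H$. Let $H^{[n]}\to S^{[n]}$ be the rank $n$ bundle with fiber $H^0(H|_\xi)$ over $\xi$, and let $s=1/c$ denote the total Segre class. The integrals in question form the series
$$Z=\sum_{n=0}^\infty z^n\int_{S^{[n]}}s_{2n}(H^{[n]})\,.$$
From the terms with $n\leq 7$, Lehn \cite{L} predicted that
\begin{equation}\label{lehn}
Z=\frac{(1-w)^a(1-2w)^b}{(1-6w+6w^2)^c}\qquad\text{for}\qquad z=\frac{w(1-w)(1-2w)^4}{(1-6w+6w^2)^3}\,,
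\end{equation}
where, writing $K=K_S$,
$$a=HK-2K^2,\qquad b=(H-K)^2+3\chi(\mathcal O_S),\qquad c=\tfrac12H(H-K)+\chi(\mathcal O_S)\,.$$

The known proof has four parts. By Ellingsrud--G\"ottsche--Lehn \cite{EGL}, $Z$ is a product of powers of four universal series. Two of these were found from $K$-trivial surfaces by Marian--Oprea--Pandharipande \cite{MOP1}, and again by Voisin \cite{V} with a simpler argument. Voisin also proved vanishing theorems on blown-up $K3$ surfaces which characterize the other two. Lastly, Marian--Oprea--Pandharipande \cite{MOP2}, and independently Szenes--Vergne, checked that Lehn's expression has these vanishings. Later work in higher rank uses localization and Macdonald polynomials \cite{GM}, or wall-crossing \cite{LLS}.

\begin{theorem}[\cite{MOP1,V,MOP2}]\label{main}
Formula \eqref{lehn} holds for every pair $(S,H)$.
\end{theorem}

The proof below uses none of these four parts. Beyond standard intersection theory, its only input is the description of the nested Hilbert scheme as a projectivization in two ways, due to Ellingsrud--Str\o mme \cite{ES}.

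The method has several precedents. One of the two projections drives the induction in \cite{EGL}, and both are used by Negu\c t \cite{Neg}. Lemma \ref{rec} is a global form of Nekrasov's $qq$-character identity \cite{Nek}, a version of which is used to compute covariances in \cite{BGG}. The closest work is by Li--Liu--Shi \cite[Sections 4 and 5]{LLS}. For the classes $c(\mathcal O^{[n]})^k$, they compare the two projections over a \emph{fixed} point of $S$ and deduce a multiplicativity statement and a quadratic equation, as steps towards a blowup formula. Their results are the analogues of the $H^0(S)$ components of Lemmas \ref{rec} and \ref{fact} and of equation \eqref{one}. Here the point moves. The equation then takes values in $H^*(S)$, and its $H^4(S)$ component computes $Z$ itself. We solve it by the quadratic method of Brown and Tutte, see \cite{BJ}.

\vspace{10pt}
\noindent{\bf The logarithmic derivative.} In the ring $R=H^{\rm even}(S,\mathbb Q)$, put
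$$L=H-K,\qquad m=1+L,\qquad e=c_2(S)\,.$$
We will often use that $eK=eL=e^2=0$. Abbreviate
$$u=1-2w,\qquad v=w(1-w),\qquad q=1-6v\,.$$
Then $u^2=1-4v$ and $z=vu^4/q^3$, so that $z\,dw/dz=uvq$. Applying $z\frac{d}{dz}\log$ to Lehn's expression gives $-a\,uwq-2b\,vq+6c\,u^2v$. By Noether's formula $12\chi(\mathcal O_S)=\int_S(K^2+e)$, Theorem \ref{main} is therefore equivalent to
\begin{equation}\label{goal}
z\frac{d}{dz}\log Z=\int_S\Big(v\,L^2+uw(2-3w)\,LK+(uwq+v^2)\,K^2+v^2e\Big)\,.
\end{equation}

\vspace{10pt}
\noindent{\bf Adding a point.} For a $K$-theory class $V$ of rank $r$, let $C_x(V)=\sum_i(-1)^ic_i(V)x^{r-i}$. We write $\Res$ for the coefficient of $x^{-1}$. Let $\mathcal I$ be the ideal sheaf of the universal subscheme $\Xi\subset S^{[n]}\times S$, and set
$$Y(x)=C_x(\mathcal I)=x+\sum_{i\geq1}Y_i\,x^{-i}\,.$$
Here $Y_1=c_2(\mathcal I)=[\Xi]$, and $Y_i=0$ for $i>2n+1$ by dimension.

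For $n\geq1$, the nested Hilbert scheme
$$X=\{\xi\subset\xi'\}\subset S^{[n-1]}\times S^{[n]}$$
is nonsingular and irreducible of dimension $2n$ (Cheah, Tikhomirov; see \cite[Section 2]{ES}). If $p$ is the point where $\xi$ and $\xi'$ differ, the pairs $(\xi,p)$ and $(\xi',p)$ define maps
$$\sigma:X\to S^{[n-1]}\times S,\qquad \tau:X\to S^{[n]}\times S\,.$$
Classes on $S$ are pulled back to $X$ via $p$. Let $\mathcal Q$ be the line bundle on $X$ with fiber $I_\xi/I_{\xi'}$, and let $\lambda=c_1(\mathcal Q)+K$.

\begin{lemma}\label{geo}
For every polynomial $f$,
\begin{equation}\label{push}
\sigma_*f(\lambda)=\Res\frac{f(x)}{Y(x-K)}\,,\qquad \tau_*f(\lambda)=\Res f(x)Y(x)\,.
\end{equation}
Moreover, expanding in powers of $1/y$,
\begin{equation}\label{pull}
\sigma^*s(H^{[n-1]})=(\lambda+m)\,\tau^*s(H^{[n]})\,,\qquad
\tau^*Y(y)=\Big(1+\frac{e}{(y-\lambda)^2}\Big)\sigma^*Y(y)\,.
\end{equation}
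\end{lemma}

\begin{proof}
Let $F$ be the cokernel of a map of vector bundles $E_1\to E_0$ on a nonsingular variety. The scheme $\mathbb P(F)$ of rank one quotients is the zero scheme of a section of $E_1^\vee(1)$ on $\mathbb P(E_0)$. If it has the expected dimension, its class is $C_\zeta(E_1)$, where $\zeta=c_1(\mathcal O(1))$. By the projective bundle formula, $f(\zeta)$ then pushes forward from $\mathbb P(F)$ to
$$\Res f(x)\,C_x(E_1)/C_x(E_0)\,.$$

Since $\Xi$ is Cohen--Macaulay of codimension $2$, there is a resolution $0\to A\to B\to\mathcal I\to0$ by vector bundles. We recall the two descriptions of $X$ from \cite[Proposition 2.1 and Section 3]{ES}. In both, the expected dimension is $2n$.

Given $\xi$, a choice of $\xi'$ is a choice of a length one quotient of $I_\xi$. Thus $\sigma$ identifies $X$ with $\mathbb P(\mathcal I)$, and $\mathcal O(1)=\mathcal Q$. So $\zeta=\lambda-K$, which gives the first formula in \eqref{push}.

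Given $\xi'$, a choice of $\xi$ is a choice of a length one submodule of $\mathcal O_{\xi'}$, that is, of a length one quotient of the dual module $\omega_{\xi'}$. Thus $\tau$ identifies $X$ with $\mathbb P(\omega)$, and $\mathcal O(1)=\mathcal Q^{-1}$, where
$$\omega=\mathcal Ext^2(\mathcal O_\Xi,K_S)=\operatorname{coker}(B^\vee\to A^\vee)\otimes K_S$$
is the relative dualizing sheaf of $\Xi$ over $S^{[n]}$. After removing the twist by $K_S$ we have $\zeta=-\lambda$. Since $C_x(B^\vee)/C_x(A^\vee)=-Y(-x)$, the second formula in \eqref{push} follows.

On $X\times S$, the quotient of the two universal ideals is $\gamma_*\mathcal Q$, where $\gamma:X\to X\times S$ is the graph of $p$. Tensoring with $H$ and pushing forward to $X$, or else pulling back by $\gamma$, we obtain in $K$-theory
$$\tau^*H^{[n]}=\sigma^*H^{[n-1]}+\mathcal Q\otimes H\,,\qquad
\tau^*\mathcal I=\sigma^*\mathcal I-\mathcal Q\otimes(\mathcal O-\Omega_S+K_S)\,.$$
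Now $c(\mathcal Q\otimes H)=\lambda+m$, and
$$C_y\big(\mathcal Q\otimes(\Omega_S-\mathcal O-K_S)\big)=1+\frac{e}{(y-\lambda)(y-\lambda+K)}\,.$$
As $eK=0$, this proves \eqref{pull}.
\end{proof}

We now sum over $n$. Regard the $Y_i$ as indeterminates, and let $\Lambda=R[[z]][Y_1,Y_2,\ldots]$. Each $P\in\Lambda$ can be evaluated on every $S^{[n]}\times S$. Pushing forward to $S$, we define its average
$$\av{P}=\frac1Z\sum_{n=0}^\infty z^n\,{\rm pr}_{S*}\big(P\cdot s(H^{[n]})\big)\in R[[z]]\,.$$
The average is $R[[z]]$-linear, and $\av1=1$. Put $T=\av{Y_1}$. Since $\Xi$ has degree $n$ over $S^{[n]}$,
\begin{equation}\label{T}
z\frac{d}{dz}\log Z=\int_ST\,.
\end{equation}
Let $D_x:\Lambda\to\Lambda[x]$ be the $R[[z]]$-linear derivation defined by $D_xY(y)=Y(y)/(y-x)^2$, expanded in powers of $1/y$.

\begin{lemma}\label{rec}
For every $P\in\Lambda$, the series
$$(x+m)\av{Y(x)P}-z\Big\langle\frac{P+eD_xP}{Y(x-K)}\Big\rangle$$
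contains no negative powers of $x$.
\end{lemma}

\begin{proof}
Let $j\geq0$. Since $e^2=0$, the formulas \eqref{pull} give
$$\lambda^j(\lambda+m)\,\tau^*\big(P\cdot s(H^{[n]})\big)
=\lambda^j\,\sigma^*\big((P+eD_xP)\cdot s(H^{[n-1]})\big)\big|_{x=\lambda}\,.$$
Push both sides to $S$ using \eqref{push}, multiply by $z^n/Z$, and sum over $n\geq1$. This shows that the coefficient of $x^{-j-1}$ vanishes. The missing term $n=0$ on the left contributes nothing, because $Y(x)=x$ there.
\end{proof}

\vspace{10pt}
\noindent{\bf The functional equation.} Lemma \ref{rec} gives closed equations because the average is multiplicative up to a single correction term. Let $\mathfrak a\subset\Lambda$ be the ideal generated by the elements $\overline Y_i=Y_i-\av{Y_i}$.

\begin{lemma}\label{fact}
We have $\av{\mathfrak a}\subset eR[[z]]$ and $\av{\mathfrak a^3}=0$.
\end{lemma}

\begin{proof}
For $i\geq 1$, take the coefficient of $x^{-i}$ in Lemma \ref{rec}, and subtract $\av P$ times the same identity for $P=1$. The result has the form
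\begin{equation}\label{cov}
m\av{\overline Y_iP}+\av{\overline Y_{i+1}P}=z\big(\av{F_iP}-\av{F_i}\av P+e\av{\delta_iP}\big)\,,
\end{equation}
where $F_i\in\Lambda$ and $\delta_i$ is a derivation of $\Lambda$. Subtracting an element of $R[[z]]$ from $F_i$ changes nothing, so we may assume $F_i\in\mathfrak a$.

We show by induction on $k$ that $\av{\mathfrak a^j}\subset(e^{\lceil j/2\rceil},z^k)$ for all $j\geq1$. The case $k=0$ is trivial. Assume the claim for $k$, and let $P\in\mathfrak a^{j-1}$. Then $\delta_iP\in\mathfrak a^{j-2}$, where nonpositive powers of $\mathfrak a$ mean $\Lambda$. Hence the right side of \eqref{cov} lies in the ideal $(e^{\lceil j/2\rceil},z^{k+1})$. For $i>2k+1$, this ideal contains $\av{\overline Y_iP}$ by dimension. Since $m$ is a unit, descending induction on $i$ shows that it contains $\av{\overline Y_iP}$ for all $i$. The products $\overline Y_iP$ span $\mathfrak a^j$, so the claim holds for $k+1$.
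\end{proof}

Write $Y(x)=\av{Y(x)}(1+\varepsilon(x))$, and define
$$g(x)=z\av{Y(x)^{-1}}\,,\qquad \Gamma(x,y)=\av{\varepsilon(x)\varepsilon(y)}\,.$$
By dimension, each coefficient of $z^n$ in $g$ or $\Gamma$ is a polynomial in $1/x$ and $1/y$. We may therefore substitute invertible power series in $z$ for $x$ and $y$.

The series $\varepsilon(x)=O(x^{-2})$ has average zero and coefficients in $\mathfrak a$. By Lemma \ref{fact}, $\Gamma$ is a multiple of $e$, and inside an average we may replace $(1+\varepsilon)^{-1}$ by $1-\varepsilon+\varepsilon^2$. In particular,
$$g(x)\av{Y(x)}=z(1+\Gamma(x,x))\,.$$
Lemma \ref{rec} for $P=1$ says that $(x+m)\av{Y(x)}=g(x-K)+x(x+m)+T$. Together, these give the functional equation
\begin{equation}\label{one}
g(x)\big(g(x-K)+x(x+m)+T\big)=z(x+m)\big(1+\Gamma(x,x)\big)\,.
\end{equation}

To control $\Gamma$, apply Lemma \ref{rec} to the coefficients of $\varepsilon(y)$, for which $D_x\varepsilon(y)=(1+\varepsilon(y))/(y-x)^2$. All terms are multiples of $e$, so the shift by $K$ disappears. By Lemma \ref{fact}, we find that
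$$(x+m)\av{Y(x)}\,\Gamma(x,y)+g(x)\,\Gamma(x,y)-\frac{e\,g(x)}{(y-x)^2}$$
has no negative powers of $x$. The same is then true of
\begin{equation}\label{two}
\big(2g(x)+x(x+m)+T\big)\Gamma(x,y)-e\,\frac{g(x)-g(y)-(x-y)g'(y)}{(x-y)^2}\,.
\end{equation}
Neither term of \eqref{two} has positive powers of $x$: indeed $\Gamma=O(x^{-2})$, and at each order in $z$ the fraction is a polynomial in $1/x$ and $1/y$. Hence \eqref{two} is \emph{independent of $x$}.

\vspace{10pt}
\noindent{\bf Solving the equation.} It remains to extract $T$ from \eqref{one} and \eqref{two}.

\vskip.1in
\noindent{\it Proof of Theorem \ref{main}.} First omit $\Gamma$ from \eqref{one}. Over any $\mathbb Q$-algebra in which $m$ is a unit and $K^3=0$, the resulting equation has a unique solution
$$g=\sum_{n\geq1}g^{(n)}(x)z^n,\qquad T=\sum_{n\geq1}T^{(n)}z^n$$
with Laurent polynomials $g^{(n)}$. Indeed $g^{(1)}=1/x$, and for $n\geq2$ the coefficient of $z^n$ expresses $x(x+m)g^{(n)}+T^{(n-1)}/x$ through earlier terms. Setting $x=-m$ determines $T^{(n-1)}$, and then $g^{(n)}$ is found by division.

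Apply this over $\mathbb Q[m^{\pm1},K]/(K^3)$, with $m$ and $K$ indeterminates, and over $R/eR$. It follows that our series have the form
$$g=g_0+Kg_1+K^2g_2+g_3\,,\qquad T=T_0+KT_1+K^2T_2+T_3\,.$$
Here $g_3$ and $T_3$ are multiples of $e$. The other $g_i$ and $T_i$ have coefficients in $\mathbb Q[m^{\pm1}]$, and are to be evaluated at $m=1+L$. With $\kappa=2g_0+x(x+m)+T_0$, the four parts of \eqref{one} are
\begin{align}
g_0^2+\big(x(x+m)+T_0\big)g_0&=z(x+m)\,,\label{e0}\\
\kappa g_1&=g_0(g_0'-T_1)\,,\label{e1}\\
\kappa g_2+g_1(g_1-g_0'+T_1)&=g_0(g_1'-\tfrac12g_0''-T_2)\,,\label{e2}\\
\kappa g_3+g_0T_3&=z(x+m)\Gamma(x,x)\,.\label{e3}
\end{align}
In the first three, $m$ is an indeterminate. In the last we may put $m=1$.

Since $\kappa\equiv x(x+m)$ modulo $z$, Hensel's lemma gives a root $x_0=-m-t$ of $\kappa$, with $t\in z\,\mathbb Q[m^{\pm1}][[z]]$. \emph{From now on, all functions of $x$ and their derivatives are evaluated at $x_0$.}

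\vskip.1in
\noindent{\it The terms $T_0$ and $T_1$.} As $\kappa=0$, equation \eqref{e0} and its first four derivatives read
\begin{equation}\label{jets}
\begin{gathered}
g_0^2=zt,\qquad (m+2t)g_0=-z,\qquad (g_0')^2-(m+2t)g_0'+g_0=0,\\
\kappa'g_0''=-2g_0',\qquad 2\kappa'g_0'''=-3g_0''(g_0''+2)\,,
\end{gathered}
\end{equation}
where $\kappa'=2g_0'-(m+2t)$. The first two give $z=t(m+2t)^2$ and $g_0=-t(m+2t)$. In particular $g_0$ is $z$ times a unit, so it can be cancelled, and \eqref{e1} gives $T_1=g_0'$. From $\kappa=0$ and the third equation of \eqref{jets},
\begin{equation}\label{T01}
T_0=mt+3t^2,\qquad T_1^2=(m+2t)(T_1+t)\,.
\end{equation}

At $m=1$, the relation $z=t(1+2t)^2$ is Lehn's change of variables, with $t=v/q$ and $1+2t=u^2/q$. The quadratic equation for $g_0'$ has roots $-uw/q$ and $u(1-w)/q$, and $g_0'$ is the one vanishing at $z=0$. So at $m=1$, the equations \eqref{jets} give in turn
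\begin{equation}\label{values}
g_0=-\frac{u^2v}{q^2},\quad g_0'=-\frac{uw}{q},\quad \kappa'=-\frac uq,\quad
g_0''=-2w,\quad \kappa''=2u,\quad g_0'''=-\frac{6vq}{u}\,.
\end{equation}

To substitute $m=1+L$, we need derivatives with respect to $m$ at fixed $z$, which we denote by dots. From $z=t(m+2t)^2$ we get $\dot t=-2t/(m+6t)$, which equals $-2v$ at $m=1$. Differentiating \eqref{T01} gives $\dot T_0=-t$ for all $m$, and $\kappa'\dot T_1=u^2(w^2-2v)/q$ at $m=1$. Thus, at $m=1$,
$$\tfrac12\ddot T_0=v\,,\qquad \dot T_1=uw(2-3w)\,.$$

\vskip.1in
\noindent{\it The term $T_2$.} Only its value at $m=1$ matters. The first two derivatives of \eqref{e1} are
$$\kappa'g_1=g_0g_0''\,,\qquad 2\kappa'g_1'+\kappa''g_1=2g_0'g_0''+g_0g_0'''\,.$$
By \eqref{values}, $g_1=-2uvw/q$ and $g_1'=-2uvw-2w^2-3v^2$. Then \eqref{e2} yields
$$T_2=g_1'-\tfrac12g_0''-g_1^2/g_0=uw-2uvw-3v^2+4vw^2=uwq+v^2\,,$$
where the last step uses $w^2=v-uw$.

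\vskip.1in
\noindent{\it The term $T_3$.} The $x$-derivative of \eqref{two} vanishes. At $x=y=x_0$, this says that $\kappa'\,\Gamma(x_0,x_0)=e\,g_0'''/6$. Equation \eqref{e3} reads $g_0T_3=-zt\,\Gamma(x_0,x_0)$, and $zt=g_0^2$. Hence
$$T_3=-\frac{g_0\,g_0'''}{6\kappa'}\,e=v^2e\,.$$

\vskip.1in
The component of $T$ in $H^4(S)$ is therefore
$$\tfrac12\ddot T_0\,L^2+\dot T_1\,LK+T_2K^2+T_3=v\,L^2+uw(2-3w)\,LK+(uwq+v^2)\,K^2+v^2e\,.$$
By \eqref{T}, this proves \eqref{goal}. \qed

\vskip.1in
\noindent{\bf Remark.} As a check on signs, insert $w=z-9z^2+\cdots$ in \eqref{goal}. The result is
$$z\frac{d}{dz}\log Z=H^2z+\big(c_2(S)-10H^2-5HK-K^2\big)z^2+\cdots\,.$$
So $2\int_{S^{[2]}}s_4(H^{[2]})=(H^2)^2-10H^2-5HK-K^2+c_2(S)$, which is Severi's double point formula.

\end{document}
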